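\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\omg}{\omega_1}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\conc}{{}^\frown}
\newcommand{\rest}{{\restriction}}
\newcommand{\sub}{\mathcal{S}}

\title{A charming space which is not a D-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a 0-dimensional Lindel\"of $T_2$ space $X$ with a $\sigma$-compact subspace $Y$ such that every closed set disjoint from $Y$ has a countable network, and $X$ is not a D-space. This answers the question whether every charming space is a D-space. The construction is based on a tree of increasing sequences of countable ordinals.
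\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of \emph{D-spaces}, which goes back to van Douwen and Pfeffer \cite{vdp}, grew out of the question whether regular Lindel\"of spaces are D; see the survey \cite{gg}. Two large classes of Lindel\"of spaces are known to be D: the Lindel\"of $\Sigma$-spaces, by Buzyakova \cite{buz}, and the Menger spaces, by Aurichi \cite{aur}. In the other direction, Soukup and Szeptycki \cite{ss} used $\diamondsuit$ to build a Hausdorff Lindel\"of space which is not D, and recently Tsaban \cite{tsaban} showed that regular Lindel\"of spaces need not be D either.

This raises the problem of how far Buzyakova's theorem extends. While studying remainders of metrizable spaces, Arhangel'skii \cite{arh} isolated a class of Lindel\"of spaces which is only one step wider than the class of Lindel\"of $\Sigma$-spaces. A space is \emph{charming} if it has a Lindel\"of $\Sigma$-subspace such that the complement of each open neighborhood of this subspace is again a Lindel\"of $\Sigma$-space. The following question is the subject of the papers of Hu and Yin \cite{huyin} and Hu \cite{hu}:\\

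\textbf{Problem.} Is every charming space a D-space?\\

Hu and Yin reduced the problem to special cases and derived several restrictions on a possible counterexample. In \cite{hu}, which was written after the first versions of \cite{tsaban}, the question is still treated as open. We show that the answer is negative in ZFC. The counterexample is put together from the two most basic kinds of Lindel\"of $\Sigma$-spaces.

\begin{thm}\label{main}
There are a 0-dimensional $T_2$ space $X$ and a $\sigma$-compact $Y\subseteq X$ such that every closed subset of $X$ disjoint from $Y$ has a countable network, and $X$ is not a D-space. In particular, $X$ is a charming space which is not D. Moreover, $X$ is monolithic and has network weight at most $\omg$.
\end{thm}

Charming spaces are Lindel\"of, so Theorem \ref{main} strengthens the negative solution of van Douwen's problem. Its proof is elementary and uses no result from the papers above.

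Section \ref{defsec} fixes the terminology and Section \ref{treesec} describes the underlying set of $X$. The topology is introduced in Section \ref{consec}, where we check that
\begin{enumerate}[(0)]
\item $X$ is 0-dimensional and $T_2$ (Claim \ref{basic}).
\end{enumerate}
Sections \ref{charmsec} and \ref{Dsec} contain the two halves of the proof:
\begin{enumerate}[(1)]
\item $X$ is charming (Corollary \ref{charming}),
\item for a suitable neighborhood assignment, no closed discrete set of points has neighborhoods covering $Y$ (Theorem \ref{notD}).
\end{enumerate}
In Section \ref{endsec} we deduce Theorem \ref{main} and observe that two natural strengthenings of it are impossible.

\section{Definitions}\label{defsec}

A \emph{neighborhood assignment} on a space $X$ is a function $U$ which gives an open neighborhood $U(x)$ of each $x\in X$. We call $X$ a \emph{D-space} if every neighborhood assignment $U$ admits a closed discrete $D\subseteq X$ with $X=\bigcup\{U(d):d\in D\}$.

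A \emph{network} for $X$ is a family $\mathcal N$ of subsets of $X$ such that whenever $O$ is open and $x\in O$, some $N\in\mathcal N$ satisfies $x\in N\subseteq O$. The least infinite cardinal bounding the size of some network is the \emph{network weight} $nw(X)$. The space $X$ is \emph{monolithic} if $nw(\overline A)\leq|A|+\omega$ for all $A\subseteq X$.

A Tychonoff space is a \emph{Lindel\"of $\Sigma$-space} if it is a continuous image of a space which maps perfectly onto a separable metrizable space. We only need the standard fact that $\sigma$-compact Tychonoff spaces, and Tychonoff spaces with a countable network, belong to this class.

\begin{dfn}[\cite{arh}]
A Tychonoff space $X$ is \emph{charming} if there is a Lindel\"of $\Sigma$-subspace $Y\subseteq X$ such that $X\setminus O$ is a Lindel\"of $\Sigma$-space for every open $O\supseteq Y$. Such a $Y$ is called a \emph{Lindel\"of $\Sigma$-kernel} of $X$.
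\end{dfn}

We write $\Lim$ for the set of nonzero countable limit ordinals. For sequences, $s\subseteq t$ means that $s$ is an initial segment of $t$, and $s\conc a$ is $s$ with the term $a$ appended.

\section{Notes on a tree of countable ordinals}\label{treesec}

A \emph{state} is a finite, possibly empty, sequence
$$s=\langle(n_0,\xi_0),\dots,(n_{j-1},\xi_{j-1})\rangle$$
in which $n_0<\dots<n_{j-1}$ are natural numbers and $\xi_0<\dots<\xi_{j-1}$ are countable \emph{successor} ordinals. We refer to the $n_i$ as the \emph{tags} of $s$ and to the $\xi_i$ as the \emph{ordinals} of $s$. The \emph{height} $h(s)$ is the last ordinal of $s$, and $h(\emptyset)=0$. For each $\alpha<\omg$ there are only countably many states of height at most $\alpha$. A \emph{gate} is a pair $(s,n)$, where $s$ is a state and $n<\omega$ is greater than all tags of $s$.

\begin{dfn}
The set $X$ consists of the following pairwise distinct points, each of which has a \emph{path}.
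\begin{itemize}
\item For each gate $(s,n)$ and each $\lambda\in\Lim\cup\{\omg\}$ above $h(s)$, a point $p(s,n,\lambda)$ with path $s\conc(n,\lambda)$.
\item For each gate $(s,n)$ and each $\lambda\in\Lim$ above $h(s)$, a point $z(s,n,\lambda)$, also with path $s\conc(n,\lambda)$.
\item The \emph{branches}, that is, the $\omega$-sequences all of whose finite initial segments are states. A branch is its own path.
\end{itemize}
Let $Y$ be the set of points of the first kind and let $Z=X\setminus Y$. The \emph{level} $\ell(z)\in\Lim$ of $z\in Z$ is the supremum of the ordinals in its path. Put $Z_{\leq\delta}=\{z\in Z:\ell(z)\leq\delta\}$.
\end{dfn}

Every proper initial segment of a path is a state, and no path is a proper initial segment of another one. For a state $s$, a gate $(s,n)$ and $\alpha<\omg$, let
\begin{itemize}
\item $[s]$ be the set of points whose path extends $s$,
\item $I(s,n,\alpha)$ be the set of points whose path extends or equals $s\conc(n,\xi)$ for some $\xi$ with $\alpha<\xi\leq\omg$.
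\end{itemize}

The next notion will let us treat many sets at once.

\begin{dfn}
Let $\theta<\omg$. A set $S\subseteq X$ is \emph{$\theta$-simple} if, for every gate $(t,k)$, the set $I(t,k,\theta)$ is either contained in $S$ or disjoint from $S$.
\end{dfn}

\begin{clm}\label{simple}
\begin{enumerate}[(a)]
\item The $\theta$-simple sets are closed under complements and arbitrary unions, and they are $\theta'$-simple for $\theta\leq\theta'<\omg$.
\item $I(s,n,\alpha)$ is $\max\{h(s),\alpha\}$-simple, and $Z_{\leq\delta}$ is $\delta$-simple.
\item If $S$ is $\theta$-simple and $h(s)>\theta$, then $[s]\subseteq S$ or $[s]\cap S=\emptyset$.
\end{enumerate}
\end{clm}
\begin{proof}
Part (a) is clear, and $Z_{\leq\delta}$ is disjoint from every $I(t,k,\delta)$. Let $\theta=\max\{h(s),\alpha\}$ and fix a gate $(t,k)$. If $(t,k)=(s,n)$, then $I(t,k,\theta)\subseteq I(s,n,\alpha)$. If $s\conc(n,\zeta)\subseteq t$ for some $\zeta$, then $I(s,n,\alpha)$ contains or misses all of $[t]$, according to whether $\zeta>\alpha$. If $t\conc(k,\zeta)\subseteq s$, then $\zeta\leq\theta$, so the two sets are disjoint. They are also disjoint in all other cases. This proves (b).

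For (c), let $t\conc(k,\zeta)\subseteq s$ with $\zeta>\theta$. Then $[s]\subseteq I(t,k,\theta)$.
\end{proof}

For $\eta<\omg$, the sets $I(t,k,\eta)$ with $h(t)\leq\eta$ will be called \emph{$\eta$-cells}. There are countably many of them. A point $z\in Z$ lies in an $\eta$-cell iff $\ell(z)>\eta$, and in that case the cell is unique. We denote it by $J_\eta(z)$. Explicitly, $J_\eta(z)=I(t,k,\eta)$, where $t\conc(k,\zeta)$ is the shortest initial segment of the path of $z$ with $\zeta>\eta$.

We now make two choices, which stay fixed for the rest of the paper.
\begin{enumerate}[(i)]
\item For each gate $(s,n)$ we choose a set $P(s,n)$ which is a finite, possibly empty, union of $h(s)$-cells. We do this so that, for each state $s$, every finite union of $h(s)$-cells equals $P(s,n)$ for infinitely many $n$.
\item For each $\delta\in\Lim$ we choose an injection $e_\delta:\delta\to\omega$. A gate $(s,n)$ is \emph{$\delta$-large} if $h(s)<\delta$ and $e_\delta(\xi)<n$ for every ordinal $\xi$ of $s$.
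\end{enumerate}

\begin{clm}\label{large}
Let $\delta\in\Lim$.
\begin{enumerate}[(a)]
\item If $h(s)<\delta$, then $(s,n)$ is $\delta$-large for all sufficiently large $n$.
\item For each $m<\omega$ there are only finitely many $\delta$-large gates $(s,n)$ with $n\leq m$.
\end{enumerate}
\end{clm}
\begin{proof}
Part (a) holds because $s$ is finite. In (b), the tags of $s$ form an increasing sequence below $m$, and the ordinals of $s$ lie in the finite set $\{\xi<\delta:e_\delta(\xi)<m\}$.
\end{proof}

\section{The construction}\label{consec}

\begin{dfn}
For $\delta\in\Lim$ let
$$V_\delta=Z_{\leq\delta}\cup\bigcup\{I(s,n,\delta):(s,n)\text{ is $\delta$-large}\}.$$
For $z\in Z$ with $\ell(z)=\delta$ let
$$W_z=Z_{\leq\delta}\cup\bigcup\{I(s,n,\delta+1):(s,n)\text{ is $\delta$-large and }z\in P(s,n)\}.$$
Let $\sub$ be the family of all sets $I(s,n,\alpha)$, $V_\delta$ and $W_z$. We give $X$ the topology generated by the members of $\sub$ and their complements.
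\end{dfn}

Note the ordinal $\delta+1$ in the definition of $W_z$. When the gate $(s,n)$ contributes to $W_z$, this set contains the point $p(s,n,\omg)$ but misses $[s\conc(n,\delta+1)]$. The argument of Section \ref{Dsec} rests on this gap.

\begin{clm}\label{basic}
The space $X$ is 0-dimensional and $T_2$. Furthermore, $V_\delta$ is $\delta$-simple and $W_z$ is $(\ell(z)+1)$-simple.
\end{clm}
\begin{proof}
The second sentence follows from Claim \ref{simple}. The subbase consists of clopen sets, so it suffices to check that $\sub$ separates points.

Suppose that two points have different paths. Then these begin with $s\conc(n,\xi)$ and $s\conc(n',\xi')$ for some state $s$, where $(n,\xi)\neq(n',\xi')$. If $n\neq n'$, then $I(s,n,0)$ separates the points. If $n=n'$ and, say, $\xi<\xi'$, then $I(s,n,\xi)$ does.

Two different points with the same path have the form $z(s,n,\lambda)$ and $p(s,n,\lambda)$ with $\lambda\in\Lim$. The first is in $V_\lambda$. The second is not, since the path of every point of $Y\cap V_\lambda$ contains an ordinal above $\lambda$.
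\end{proof}

\begin{center}
$\star$
\end{center}

Everything that we need to know about neighborhoods is collected in the next claim.

\begin{clm}\label{nbhd}
Let $O\subseteq X$ be open.
\begin{enumerate}[(a)]
\item If $p(s,n,\omg)\in O$, then $I(s,n,\theta)\subseteq O$ for some $\theta<\omg$.
\item If $z\in Z\cap O$ has level $\delta$, then $J_\eta(z)\cap Z_{\leq\delta}\subseteq O$ for all sufficiently large $\eta<\delta$.
\item If $b\in O$ is a branch of level $\delta$, then there are $j_0<\omega$ and a finite set $E\subseteq Z$ of points of level at least $\delta$ with the following property. For each $j\geq j_0$ and all sufficiently large $n$,
$$E\subseteq P(b\rest j,n)\quad\text{implies}\quad p(b\rest j,n,\omg)\in O.$$
\end{enumerate}
\end{clm}
\begin{proof}
Each of the three conclusions passes to finite intersections and to supersets. So we may assume that $O$ is a set $S\in\sub$ or its complement. Since $S$ is $\theta$-simple for some $\theta<\omg$, part (a) follows.

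For (b) and (c), Claims \ref{simple} and \ref{basic} show that one of the following holds:
\begin{enumerate}[(1)]
\item $S$ is $\theta$-simple for some $\theta<\delta$;
\item $S=I(t,k,\alpha)$ with $\max\{h(t),\alpha\}\geq\delta$;
\item $S=V_\gamma$ with $\gamma\geq\delta$;
\item $S=W_w$ with $\ell(w)\geq\delta$.
\end{enumerate}
In case (1), $S$ contains or misses $J_\eta(z)$ whenever $\theta\leq\eta<\delta$. In case (2) it misses $Z_{\leq\delta}$, and in cases (3) and (4) it contains $Z_{\leq\delta}$. This proves (b).

To prove (c), write $q=p(b\rest j,n,\omg)$. We have to arrange that $q\in S$ iff $b\in S$. In case (1) this holds once $h(b\rest j)>\theta$, by Claim \ref{simple}(c). In case (2) it holds once $j$ exceeds the length of $t$. In case (3) we have $b\in S$, and $q\in S$ as soon as $(b\rest j,n)$ is $\gamma$-large. In these three cases we take $E=\emptyset$. In case (4) take $E=\{w\}$. Then $b\in S$, and $q\in S$ as soon as $(b\rest j,n)$ is $\ell(w)$-large and $w\in P(b\rest j,n)$. By Claim \ref{large}(a), the largeness requirements hold for all sufficiently large $n$.
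\end{proof}

\section{The kernel and the sets which avoid it}\label{charmsec}

For $m<\omega$ let $Y_m$ be the set of all points $p(s,n,\lambda)$ with $n\leq m$. Then $Y=\bigcup\{Y_m:m<\omega\}$.

\begin{clm}\label{compact}
Each $Y_m$ is compact. Hence $Y$ is $\sigma$-compact.
\end{clm}
\begin{proof}
Tags increase along paths, so $I(s,n,\alpha)$ can meet $Y_m$ only if $n\leq m$. By Claim \ref{large}(b), the trace on $Y_m$ of any $V_\delta$ or $W_z$ is therefore a finite union of traces of sets $I(s,n,\alpha)$. Thus the topology of $Y_m$ is generated by the traces of the sets $I(s,n,\alpha)$ and their complements.

We show, by downward induction on $n\leq m$, that $K(s,n)=Y_m\cap I(s,n,0)$ is compact for every gate $(s,n)$. This suffices, since $Y_m=\bigcup\{K(\emptyset,n):n\leq m\}$.

Split $K(s,n)$ into the pieces $K_\xi$, $h(s)<\xi\leq\omg$, where $K_\xi$ consists of the points of $Y_m$ whose path begins with $s\conc(n,\xi)$. If $\xi$ is a successor, then $K_\xi$ is the union of the sets $K(s\conc(n,\xi),k)$ with $n<k\leq m$, so it is compact by induction. If $\lambda$ is a limit, then $K_\lambda=\{p(s,n,\lambda)\}$, and we have
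\begin{enumerate}[$(*)$]
\item every neighborhood of $p(s,n,\lambda)$ contains $\bigcup\{K_\xi:\alpha<\xi\leq\lambda\}$ for some $\alpha$ with $h(s)\leq\alpha<\lambda$.
\end{enumerate}
To see this, it is enough to check that a given $I(t,k,\beta)$ contains or misses this union when $\alpha<\lambda$ is large enough. If $(t,k)=(s,n)$, then either $\beta\geq\lambda$ and any $\alpha$ works, or $\beta<\lambda$ and we take $\alpha\geq\beta$. If $s\conc(n,\zeta)\subseteq t$, then $\zeta$ is a successor, and we choose $\alpha$ with $\zeta\notin(\alpha,\lambda]$. In the remaining cases $I(t,k,\beta)$ contains or misses all of $I(s,n,0)$.

Now take an open cover of $K(s,n)$. For each limit $\lambda$ apply $(*)$ to a member of the cover containing $p(s,n,\lambda)$, obtaining an interval $(\alpha,\lambda]$. The ordinal space $(h(s),\omg]$ is compact, so finitely many of these intervals cover all of it except for finitely many successor ordinals $\xi$. The corresponding pieces $K_\xi$ are compact, so the cover has a finite subcover.
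\end{proof}

\begin{clm}\label{network}
For each $\delta\in\Lim$ the subspace $Z_{\leq\delta}$ has a countable network.
\end{clm}
\begin{proof}
Consider the sets $J\cap Z_{\leq\gamma}$, where $\gamma\in\Lim$, $\eta<\gamma\leq\delta$ and $J$ is an $\eta$-cell. There are countably many of them, and they form a network by Claim \ref{nbhd}(b).
\end{proof}

\begin{clm}\label{bounded}
If $F\subseteq X$ is closed and $F\cap Y=\emptyset$, then $F\subseteq Z_{\leq\delta}$ for some $\delta\in\Lim$.
\end{clm}
\begin{proof}
By Claim \ref{nbhd}(a), for each gate $(t,k)$ there is $\theta(t,k)<\omg$ such that $I(t,k,\theta(t,k))$ misses $F$. Each countable ordinal bounds the height of only countably many states. So there is $\delta\in\Lim$ such that $\theta(t,k)<\delta$ whenever $h(t)<\delta$. The height of a state is never a nonzero limit ordinal, so every $\delta$-cell has the form $I(t,k,\delta)$ with $h(t)<\delta$, and hence misses $F$. Every point of $Z$ of level above $\delta$ lies in a $\delta$-cell.
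\end{proof}

\begin{cor}\label{charming}
Every closed subset of $X$ disjoint from $Y$ has a countable network. Hence $X$ is charming, with kernel $Y$, and $X$ is Lindel\"of.
\end{cor}
\begin{proof}
The first statement follows from Claims \ref{network} and \ref{bounded}. Together with Claims \ref{basic} and \ref{compact}, it shows that $X$ is charming. Given an open cover of $X$, countably many of its members cover $Y$. What they leave uncovered has a countable network and so is Lindel\"of.
\end{proof}

\begin{clm}\label{monolithic}
$X$ is monolithic and $nw(X)\leq\omg$.
\end{clm}
\begin{proof}
For $\delta\in\Lim$ let $X_\delta$ be the set of points whose path contains no countable ordinal above $\delta$. It is the union of $Z_{\leq\delta}$ and a countable subset of $Y$, so it has a countable network. It is also closed. Indeed, if $x\notin X_\delta$, then the path of $x$ begins with some $t\conc(k,\zeta)$ where $\delta<\zeta<\omg$, and $I(t,k,\delta)\setminus I(t,k,\zeta)$ is a neighborhood of $x$ missing $X_\delta$. Every countable subset of $X$ is contained in some $X_\delta$. Both assertions follow.
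\end{proof}

\section{The failure of property D}\label{Dsec}

\begin{dfn}
Define $U$ on $X$ as follows:
\begin{enumerate}[(i)]
\item $U(p(s,n,\omg))=I(s,n,h(s)+1)$,
\item $U(p(s,n,\lambda))=I(s,n,0)\setminus\bigl(I(s,n,\lambda)\cup V_\lambda\bigr)$ for $\lambda\in\Lim$,
\item $U(z)=W_z$ for $z\in Z$.
\end{enumerate}
\end{dfn}

This is a neighborhood assignment; in (ii), recall from the proof of Claim \ref{basic} that $p(s,n,\lambda)\notin V_\lambda$. Each $U(x)$ is $\theta$-simple for some $\theta<\omg$, and the set in (ii) is $\lambda$-simple.

For the rest of this section fix a closed discrete set $D\subseteq X$.

\begin{dfn}
A state $s$ is \emph{free} if there is no $d\in D$ with $[s]\subseteq U(d)$.
\end{dfn}

Initial segments of free states are free. The empty state is free as well: the sets in (i) and (ii) lie in a single $I(s,n,0)\neq X$, and those in (iii) miss $p(\emptyset,0,\omega)$. Our aim is to find free states of arbitrarily large height. First we determine when a one-step extension can fail to be free.

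\begin{lemma}\label{step}
Let $s$ be free. Then the following holds for all sufficiently large $n$. If $\xi>h(s)$ is a countable successor ordinal and $s\conc(n,\xi)$ is not free, then either
\begin{enumerate}[(a)]
\item $p(s,n,\omg)\in D$ and $\xi>h(s)+1$, or
\item there is $z\in D\cap Z\cap P(s,n)$ with $\ell(z)+1<\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be the largest tag of $s$, with $m=0$ if $s=\emptyset$. The set $D\cap Y_m$ is finite by Claim \ref{compact}. Using Claim \ref{large}(a), let $n>m$ be so large that
\begin{enumerate}[$(\dagger)$]
\item $(s,n)$ is $\lambda$-large whenever $p(t,k,\lambda)\in D\cap Y_m$ and $h(s)<\lambda<\omg$.
\end{enumerate}
Put $s'=s\conc(n,\xi)$ and suppose that $[s']\subseteq U(d)$ for some $d\in D$. The points of $[s']$ do not all have the same tag immediately after $s'$. Therefore
\begin{enumerate}[$(\ddagger)$]
\item if $[s']\subseteq I(t,k,\alpha)$, then $t\conc(k,\zeta)\subseteq s'$ for some $\zeta>\alpha$.
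\end{enumerate}

\emph{Case 1: $d=p(t,k,\omg)$.} By $(\ddagger)$ we have $t\conc(k,\zeta)\subseteq s'$ for some $\zeta>h(t)+1$. If $t\conc(k,\zeta)\subseteq s$, then $[s]\subseteq U(d)$, although $s$ is free. So $(t,k,\zeta)=(s,n,\xi)$ and (a) holds.

\emph{Case 2: $d\in Z$.} Let $\delta=\ell(d)$. The point $x=p(s',n+1,\xi+\omega)$ belongs to $[s']\cap Y$, and hence to $W_d\cap Y$. So $x\in I(t,k,\delta+1)$ for some $\delta$-large gate $(t,k)$ with $d\in P(t,k)$. If $t=s'$, then $\xi=h(t)<\delta$ and so $\xi+\omega\leq\delta$, which contradicts $x\in I(t,k,\delta+1)$. Thus $t\conc(k,\zeta)\subseteq s'$ for some $\zeta>\delta+1$. As in Case 1, the freeness of $s$ gives $(t,k,\zeta)=(s,n,\xi)$, and (b) holds with $z=d$.

\emph{Case 3: $d=p(t,k,\lambda)$ with $\lambda\in\Lim$.} We show that this is impossible. Note that $[s']\cap V_\lambda=\emptyset$. If $\xi<\lambda$, then $z(s',n+1,\lambda)$ would lie in this intersection, so $\xi>\lambda$. By $(\ddagger)$ we have $t\conc(k,\zeta)\subseteq s'$ for some $\zeta$, and $\zeta\leq\lambda$ because $U(d)$ misses $I(t,k,\lambda)$. Hence $t\conc(k,\zeta)\subseteq s$, so $k\leq m$ and $d\in Y_m$.

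The $\lambda$-simple set $U(d)$ meets $[s]$ but does not contain it. By Claim \ref{simple}(c) we get $h(s)\leq\lambda$, that is, $h(s)<\lambda$. Now $(\dagger)$ says that $(s,n)$ is $\lambda$-large. But then $[s']\subseteq I(s,n,\lambda)\subseteq V_\lambda$, a contradiction.
\end{proof}

\begin{cor}\label{succ}
Every free state $s$ has a free extension of height $h(s)+1$.
\end{cor}
\begin{proof}
Apply Lemma \ref{step} with $\xi=h(s)+1$. Alternative (a) clearly fails. So does (b), since every point of $Z\cap P(s,n)$ has level above $h(s)$.
\end{proof}

The next lemma takes us past limit ordinals. In its proof we use that $D$ accumulates neither at a certain branch nor at finitely many other points of the same level.

\begin{lemma}\label{limit}
Let $b$ be a branch of level $\delta$ all of whose finite initial segments are free. Then for all sufficiently large $j$ there is $n$ such that $(b\rest j)\conc(n,\delta+1)$ is free.
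\end{lemma}
\begin{proof}
Choose an open $O\ni b$ with $O\cap D\subseteq\{b\}$, and let $j_0$ and $E$ be given by Claim \ref{nbhd}(c). We first show that
\begin{enumerate}[$(*)$]
\item for each $w\in E$ and all sufficiently large $\eta<\delta$, the cell $J_\eta(w)$ contains no point of $D\cap Z$ of level less than $\delta$.
\end{enumerate}
Recall that $\ell(w)\geq\delta$. If $\ell(w)=\delta$, let $w^*=w$. Otherwise let $t\conc(k,\zeta)$ be the shortest initial segment of the path of $w$ with $\zeta\geq\delta$, and let $w^*=z(t,k,\delta)$. In both cases $w^*$ has level $\delta$, and $J_\eta(w^*)=J_\eta(w)$ for all $\eta<\delta$. Some neighborhood of $w^*$ contains no point of $D\setminus\{w^*\}$. So Claim \ref{nbhd}(b) gives
$$J_\eta(w)\cap Z_{\leq\delta}\cap D\subseteq\{w^*\}$$
for all sufficiently large $\eta<\delta$. This proves $(*)$.

Now let $j\geq j_0$ be so large that $\eta=h(b\rest j)$ works in $(*)$ for every $w\in E$. Put $s=b\rest j$ and $P=\bigcup\{J_\eta(w):w\in E\}$. This is a finite union of $h(s)$-cells which contains $E$. Hence we can pick $n$ with $P(s,n)=P$ which is large enough for both Claim \ref{nbhd}(c) and Lemma \ref{step}.

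Then $p(s,n,\omg)\in O\setminus\{b\}$, so $p(s,n,\omg)\notin D$. Also, by $(*)$, no $z\in D\cap Z\cap P(s,n)$ satisfies $\ell(z)+1<\delta+1$. Both alternatives of Lemma \ref{step} thus fail for $\xi=\delta+1$, and $s\conc(n,\delta+1)$ is free.
\end{proof}

\begin{cor}\label{climb}
For each $\alpha<\omg$, every free state is an initial segment of a free state of height at least $\alpha$.
\end{cor}
\begin{proof}
We use induction on $\alpha$. The case $\alpha=0$ is trivial, and the successor step follows from Corollary \ref{succ}.

Let $\alpha\in\Lim$, let $\langle\alpha_i:i<\omega\rangle$ be cofinal in $\alpha$, and let $s_0$ be free. By the inductive hypothesis and Corollary \ref{succ}, there are free states $s_0\subsetneq s_1\subsetneq\cdots$ with $h(s_{i+1})\geq\alpha_i$. If some $s_i$ has height at least $\alpha$, we are done. Otherwise $b=\bigcup\{s_i:i<\omega\}$ is a branch of level $\alpha$ whose finite initial segments are all free. Lemma \ref{limit}, applied with $j$ at least the length of $s_0$, gives a free extension of $s_0$ of height $\alpha+1$.
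\end{proof}

\begin{thm}\label{notD}
If $D\subseteq X$ is closed discrete, then $Y\not\subseteq\bigcup\{U(d):d\in D\}$.
\end{thm}
\begin{proof}
Since $X$ is Lindel\"of, $D$ is countable. So there is a single $\theta<\omg$ such that $U(d)$ is $\theta$-simple for all $d\in D$. By Corollary \ref{climb} there is a free state of height above $\theta$. Write it as $t\conc(k,\zeta)$. Then
$$[t\conc(k,\zeta)]\subseteq I(t,k,\theta),$$
so no $U(d)$ with $d\in D$ contains $I(t,k,\theta)$. Being $\theta$-simple, all of these sets are disjoint from $I(t,k,\theta)$. In particular, none of them contains the point $p(t,k,\omg)$ of $Y$.
\end{proof}

\section{The example and its limits}\label{endsec}

We first observe that in Theorem \ref{main} the kernel cannot be made compact, and ``has a countable network'' cannot be replaced by ``is $\sigma$-compact''. These are routine consequences of two known results: Lindel\"of $\Sigma$-spaces are D \cite{buz}, and Menger $T_1$ spaces are D \cite{aur}. Recall that a space is \emph{Menger} if from any sequence of open covers one can select finite subfamilies which together form a cover.

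\begin{prop}
Let $K$ be a Lindel\"of $\Sigma$-kernel of a charming space $T$. Then $T$ is a D-space in each of the following cases:
\begin{enumerate}[(a)]
\item $K$ is closed in $T$;
\item $K$ is $\sigma$-compact, and so is every closed subset of $T$ disjoint from $K$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Given a neighborhood assignment, choose a closed discrete subset of $K$ whose neighborhoods cover $K$. The part of $T$ left uncovered is a closed Lindel\"of $\Sigma$-subspace, so it too is covered by the neighborhoods of one of its closed discrete subsets. The union of the two sets is closed discrete in $T$.

(b) Given a sequence of open covers, select finite subfamilies of those with even index which together cover $K$. The uncovered part is $\sigma$-compact, so finite subfamilies of the covers with odd index take care of it. Thus $T$ is Menger.
\end{proof}

It remains to put the pieces together.

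\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ and $Y$ be as in Sections \ref{treesec} and \ref{consec}. The space $X$ is 0-dimensional and $T_2$ by Claim \ref{basic}, and $Y$ is $\sigma$-compact by Claim \ref{compact}. By Corollary \ref{charming}, every closed set disjoint from $Y$ has a countable network and $X$ is charming. By Claim \ref{monolithic}, $X$ is monolithic and $nw(X)\leq\omg$. Finally, Theorem \ref{notD} shows that $X$ is not a D-space.
\end{proof}

\end{document}
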